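\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}

\title{Random balls and the Gauss--Bonnet--Chern theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leibon, and later Calka, Chapron and Enriquez, derived the Gauss--Bonnet theorem for surfaces by averaging Euler's formula over Poisson--Delaunay triangulations. We determine what becomes of this in higher dimensions. The averaged Euler sum has a local density with a complete asymptotic expansion, whose constant term is the Pfaffian up to a divergence. However, the density converges to the Pfaffian on every closed $n$-manifold if and only if $n\le3$. For $n=4$ its limit is $\Pf-\Delta S/(3888\pi^2)$, where $S$ is the scalar curvature, and for $n\ge5$ it diverges wherever $\Delta S\ne0$. We also prove an exact formula at a fixed scale: the probability that $k$ random points lie in a common ball of small measure $m$ is $m^k$ times a polynomial in $k$ of degree at most $n$, whose value at $k=0$ is the Euler characteristic.
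\end{abstract}

\maketitle

\section{Introduction}

G. Leibon \cite{leibon1,leibon2} discovered that the curvature of a closed surface $M$ can be found by counting random triangles. A Poisson process of large intensity $\lambda$ on $M$ determines, with high probability, a Delaunay triangulation. If this has $f_0$ vertices and $f_2$ triangles then $\chi(M)=f_0-\frac12f_2$, and one may take expectations.

\begin{theorem}[\cite{leibon1}; \cite{cce}, Section 8]\label{thm:leibon}
If $M$ is a closed Riemannian surface with Gauss curvature $K$ then
$$
\chi(M)=\lim_{\lambda\to\infty}\E\left(f_0-\tfrac12f_2\right)=\frac1{2\pi}\int_MK .
$$
\end{theorem}

The second equality is local. Leibon counts each triangle at its circumcentre, and $K/2\pi$ appears as the limiting density of the signed count. Calka, Chapron and Enriquez \cite{cce} count at the vertices instead. They obtain two-term expansions for the Poisson--Voronoi cell in every dimension, and deduce Gauss--Bonnet in dimension two.

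The problem considered here is whether the Gauss--Bonnet--Chern integrand $\Pf$ arises in the same way in dimension $n>2$. To our knowledge this has remained open, and there are two evident obstacles. First, the Delaunay complex of a dense set need no longer be a triangulation \cite{bdgm}. Second, $\Pf$ has degree $n/2$ in the curvature. It can therefore appear only behind terms that grow with $\lambda$, and for $n\ge4$ it lies beyond the two terms found in \cite{cce}. In the corresponding problem for the heat kernel the growing terms cancel pointwise, as conjectured by McKean and Singer \cite{ms} and proved by Patodi \cite{patodi}. The signed density of critical points of suitable Gaussian random functions also converges to $\Pf$ \cite{nicolaescu}.

\subsection*{Results of the present paper}
Let $M$ be a closed connected smooth Riemannian manifold of dimension $n\ge2$, and let $r_0>0$ be small, as specified in Section \ref{sect:convex}.

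\begin{definition}
A set $\sigma=\{a_0,\dots,a_k\}\subset M$ is a {\bf centred $k$-simplex}, with centre $y$ and radius $r\le r_0$, if $a_i=\exp_yv_i$, where $v_0,\dots,v_k$ are affinely independent vectors of length $r$ and $0$ lies in the relative interior of their convex hull. It is {\bf critical} for a finite set $\eta\supset\sigma$ if no point of $\eta$ is at distance less than $r$ from $y$.
\end{definition}

In particular each point of $\eta$ is a critical $0$-simplex. The centres of the critical simplices are the critical points of the distance function to $\eta$, and $k$ is the index (cf. \cite{bm,bo}). In Euclidean space, if every Delaunay simplex is counted with its sign at the centre of its smallest empty circumscribed sphere, then all but the critical simplices cancel \cite{be}. Thus the signed measure
$$
\mathcal K(\eta):=\sum_{\sigma\text{ critical}}(-1)^{\dim\sigma}\,\delta_{\operatorname{centre}(\sigma)}
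$$
is a local form of Euler's sum that does not require a triangulation.

Take $\eta$ to be the Poisson process with intensity measure $\lambda\vol$. We will see that $\E\mathcal K(\eta)=\rho_\lambda\vol$ for a continuous function $\rho_\lambda$, which we call the {\bf mean index density}. Put $\omega_n$ for the volume of the Euclidean unit ball, $S$ for the scalar curvature, $\Delta:=\dv\grad$, and
$$
h:=(\lambda\omega_n)^{-1/n}.
$$
We normalize $\Pf$ to have integral $2$ over an even-dimensional round sphere, and put $\Pf=0$ if $n$ is odd.

\begin{theorem}\label{thm:featured}
There are local invariants $P_j$ of weight $2j$ such that for every $N$, uniformly on $M$,
\begin{equation}\label{eq:expansion}
\rho_\lambda=\sum_{j<N}h^{2j-n}P_j+O(h^{2N-n})\qquad\text{as }\lambda\to\infty .
\end{equation}
They have the following properties.
\begin{enumerate}
\item\label{item:div} If $2j\ne n$ then $P_j$ is the divergence of a local invariant vector field. If $2j=n$ then the same is true of $P_j-\Pf$. Furthermore
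$$
\chi(M)=\lim_{\lambda\to\infty}\int_M\rho_\lambda=\int_M\Pf .
$$
\item\label{item:low} $P_0=0$. If $n=2$ then $P_1=\Pf$, and if $n\ge3$ then $P_1=0$.
\item\label{item:anomaly} If $n\ge3$ then there is a constant $a_n\ne0$ such that
$$
P_2=a_n\Delta S\quad(n\ne4),\qquad P_2=\Pf+a_4\Delta S\quad(n=4).
$$
It is given by \eqref{eq:an} below. In particular $a_4=-1/(3888\pi^2)$.
\end{enumerate}
\end{theorem}

So the integrated formula survives in every dimension, while the cancellation familiar from the heat kernel does not.

\begin{corollary}\label{cor:dichotomy}
If $n\le3$ then $\rho_\lambda\to\Pf$ uniformly. If $n\ge4$ and $S$ is not constant then $\rho_\lambda$ does not converge to $\Pf$, even as a distribution. If $n\ge5$ then $|\rho_\lambda(y)|\to\infty$ at every point where $\Delta S(y)\ne0$.
\end{corollary}

Our second result shows that the Euler characteristic may be recovered from random balls without passing to any limit. Let $\mu$ be a probability measure on $M$ with smooth positive density. Denote by $p_k(m)$ the probability that $k$ independent points with law $\mu$ lie in a common closed geodesic ball of $\mu$-measure $m$.

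\begin{theorem}\label{thm:exact}
For each sufficiently small $m>0$ there is a polynomial $Q$ of degree at most $n$ such that $p_k(m)=m^kQ(k)$ for all $k\ge1$, and $Q(0)=\chi(M)$. Consequently
\begin{equation}\label{eq:exact}
\chi(M)=\sum_{k=1}^{n+1}(-1)^{k-1}\binom{n+1}{k}\frac{p_k(m)}{m^k}.
\end{equation}
\end{theorem}

The classical instance of this pattern is Wendel's theorem \cite{wendel} that $k$ uniform points of $S^n$ lie in a hemisphere with probability $2^{-k}\cdot2\sum_{i=0}^n\binom{k-1}{i}$. For surfaces, Hayashi, Nomoto and Suzuki \cite{hns} have recently recovered $\chi(M)$ asymptotically, as the radius tends to zero, from counts of small subgraphs of a random geometric graph. Formula \eqref{eq:exact} is exact, and holds in all dimensions and for all smooth positive densities.

\subsection*{Further introductory remarks}
The proof of Theorem \ref{thm:featured} has three parts. We first express $\rho_\lambda$ exactly in terms of Jacobi fields. As in one of the heat equation proofs of Chern's theorem, we then identify the constant term by means of Gilkey's invariant theory. Finally we compute $a_n$. For this we need the Euclidean intensities of critical simplices in all dimensions, which we extract from the powers of a single valuation under the Alesker product. That $a_n$ never vanishes follows from the transcendence of $\pi$ when $n$ is odd, and from a $p$-adic argument when $n$ is even.

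The Gauss--Bonnet--Chern theorem itself is of course not new; our subject is the density $\rho_\lambda$. The divergence terms depend on where each simplex is counted. We have followed Leibon in using the centre, and make no claim about other choices.

\section{Convex sets, local invariants, and valuations}
This section sets out the standard material that we need.

\subsection{Convex sets}\label{sect:convex}
Write $B(y,r)$ for the closed geodesic ball, and put $q_a:=\frac12d(a,\cdot)^2$. We choose $r_0$ so that all balls of radius at most $2r_0$ are strongly convex, each $q_a$ is smooth with positive definite Hessian on $B(a,2r_0)$, and $\vol B(y,r)\ge\frac12\omega_nr^n$ for $r\le r_0$.

A set will be called {\bf convex} if it lies in a ball of radius $r_0$ and contains the minimizing geodesic between any two of its points. Intersections of convex sets are convex, and nonempty convex sets are contractible. This has two consequences. If $C_1,\dots,C_l$ are compact and convex then the Mayer--Vietoris sequence in \v Cech cohomology gives
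\begin{equation}\label{eq:nerve}
\chi(C_1\cup\dots\cup C_l)=\sum(-1)^{|A|-1},
\end{equation}
the sum being over the nonempty $A\subset\{1,\dots,l\}$ with $\bigcap_{\alpha\in A}C_\alpha\ne\emptyset$. Also Helly's topological theorem \cite{helly} applies: finitely many compact convex subsets of one ball of radius $r_0$ have a common point if every $n+1$ of them do.

\begin{lemma}\label{lem:miniball}
A nonempty finite set $\sigma'$ that lies in a ball of radius $r_0$ has a unique smallest enclosing ball. This is the unique ball $B(y,r)\supset\sigma'$ such that $y$ and $r$ are the centre and radius of a centred simplex $\sigma\subset\sigma'$.
\end{lemma}
\begin{proof}
The function $\max_{a\in\sigma'}q_a$ is strictly convex on the nonempty convex set $\bigcap_{a\in\sigma'}B(a,r_0)$, and takes larger values outside it. So it has a unique minimum point $y$. At this point $0$ is a convex combination of the vectors $\exp_y^{-1}a=-\grad q_a$ for which $d(y,a)$ is greatest. A minimal subset with this property is a centred simplex.

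Conversely, suppose $\sigma=\{a_i\}$ is centred at $y$, with $\sum t_iv_i=0$ for positive $t_i$ of sum $1$. Then $y$ is a critical point of the strictly convex function $\sum t_iq_{a_i}\le\max q_{a_i}$ on $\bigcap B(a_i,r_0)$, and the two functions agree at $y$. Hence $B(y,r)$ is the smallest ball enclosing $\sigma$, and therefore also the smallest enclosing $\sigma'$.
\end{proof}

\subsection{Local invariants}
A {\bf local invariant} of weight $w$ is a function given by a universal $O(n)$-invariant polynomial in the components of the tensors $\nabla^iR$, homogeneous of degree $w$ when $\nabla^iR$ is assigned degree $i+2$. Local invariant vector fields are defined similarly. By Weyl's theorem on invariants and the Bianchi identities, the local invariants of weight $2$ are the multiples of $S$. The invariant vector fields of weight $1$ vanish, and those of weight $3$ are the multiples of $\grad S$.

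\begin{theorem}[Gilkey \cite{gilkey}; see also \cite{gilkeybook}, Section 2.9]\label{thm:gilkey}
Let $P$ be a local invariant of weight $w>0$ in dimension $n$. Suppose that for every closed $n$-manifold the integral of $P$ is independent of the metric. Then there are a local invariant vector field $Y$ of weight $w-1$ and a constant $c$ such that $P=c\Pf+\dv Y$, with $c=0$ unless $w=n$.
\end{theorem}

\subsection{The Alesker product in Euclidean space}\label{sect:alesker}
Let $V_0=\chi,V_1,\dots,V_n$ be the intrinsic volumes on $\R^n$. Under the Alesker product they span the algebra $\R[\tau]/(\tau^{n+1})$, where
\begin{equation}\label{eq:tau}
\tau^j=\frac{j!\,\omega_j}{(2\pi)^j}\,V_j
\end{equation}
(see \cite{alesker} and, for the constants, \cite{bf}). We use the description of this product by intersections (\cite{bfs}, Theorem A.1; \cite{fu}, Theorems 1.1 and 1.2). Applied to the unit ball, it states that the valuation
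$$
\nu(A):=\int_{\R^n}\chi(A\cap B(a,1))\,da
$$
satisfies $(\phi\cdot\nu)(A)=\int\phi(A\cap B(a,1))\,da$ for every smooth valuation $\phi$ and every compact submanifold with corners $A$. Hence
\begin{equation}\label{eq:powers}
\nu^l(A)=\int\chi\bigl(A\cap B(a_1,1)\cap\dots\cap B(a_l,1)\bigr)\,da_1\cdots da_l .
\end{equation}
Together \eqref{eq:tau} and \eqref{eq:powers} are a case of the classical iterated kinematic formula (cf. \cite{sw}, Section 5.1).

\section{Intersections of random convex sets}

Theorem \ref{thm:exact} is a special case of the following. The counting of bases in its proof is the sampling argument of Clarkson--Shor \cite{cs} and G\"artner--Welzl \cite{gw}.

\begin{theorem}\label{thm:convex}
Let $X_1,X_2,\dots$ be independent copies of a random compact convex set $X\subset M$. Suppose that there is $m>0$ such that $\PP(y\in X)=m$ and $\PP(y\in\partial X)=0$ for every $y\in M$. Then there are constants $b_0=\chi(M),b_1,\dots,b_n$ such that for all $k\ge1$
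\begin{equation}\label{eq:poly}
\PP(X_1\cap\dots\cap X_k\ne\emptyset)=\sum_{j=0}^n\binom kj\,b_j\,m^{k-j}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a nonempty compact convex set $C\subset B(o,r_0)$. For a finite set $I$ of indices put $C_I:=C\cap\bigcap_{i\in I}X_i$. If $C_I\ne\emptyset$, let $y_I$ be the unique minimum point of $q_o$ on $C_I$. Call $I$ a {\bf basis} if $C_I\ne\emptyset$ and $q_o(y_{I'})<q_o(y_I)$ for every proper subset $I'\subset I$. The empty set is a basis.

A basis has at most $n$ elements. To see this let $I\neq\emptyset$ be a basis, and put $c:=\max_{i\in I}q_o(y_{I\setminus\{i\}})$. The $|I|+1$ convex sets $C\cap\{q_o\le c\}$ and $C\cap X_i$, $i\in I$, have no common point, although any $|I|$ of them do. Helly's theorem gives $|I|\le n$.

Put $[k]:=\{1,\dots,k\}$, and call a basis $I\subset[k]$ {\bf feasible} if $y_I\in X_i$ for all $i\in[k]$. In this case $y_I=y_{[k]}$. Conversely, if $C_{[k]}\ne\emptyset$ then any minimal $I$ with $y_I=y_{[k]}$ is a feasible basis.

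Almost surely there is at most one feasible basis. Indeed, let $I,I'$ be feasible and $i\in I'\setminus I$. If $y_{I'}$ were interior to $X_i$ then it would be a local, hence global, minimum point of $q_o$ on $C_{I'\setminus\{i\}}$, contrary to the definition of a basis. So $y_I=y_{I'}\in\partial X_i$. This event has probability zero, because $y_I$ is determined by the $X_j$ with $j\in I$.

Given these $X_j$, a basis $I$ is feasible with probability $m^{k-|I|}$. Writing $\beta_j(C)$ for the probability that $[j]$ is a basis, we conclude that
\begin{equation}\label{eq:local poly}
\PP(C_{[k]}\ne\emptyset)=\sum_{j=0}^n\binom kj\beta_j(C)\,m^{k-j},\qquad\beta_0(C)=1 .
\end{equation}

Now cover $M$ by balls $D_1,\dots,D_l$ of radius $r_0$, and put $D_A:=\bigcap_{\alpha\in A}D_\alpha$. The set $Z:=X_1\cap\dots\cap X_k$ is convex. Applying \eqref{eq:nerve} to the sets $D_\alpha\cap Z$ gives
$$
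\mathbf 1(Z\ne\emptyset)=\sum_{A\ne\emptyset}(-1)^{|A|-1}\,\mathbf 1(D_A\cap Z\ne\emptyset).
$$
By \eqref{eq:local poly}, the expectation of this identity is \eqref{eq:poly}, with
$$
b_j=\sum_{A\ne\emptyset,\ D_A\ne\emptyset}(-1)^{|A|-1}\beta_j(D_A).
$$
A second application of \eqref{eq:nerve} shows that $b_0=\chi(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Define $r_m(y)$ by $\mu(B(y,r_m(y)))=m$. We have $\mu(B(y,r))=r^nf(y,r)$, where $f$ is smooth and positive on $M\times(-r_0,r_0)$. By the implicit function theorem $r_m(y)$ is a smooth function of $(y,m^{1/n})$ near $m=0$, and it vanishes at $m=0$. Hence $r_m\to0$ in $C^2(M)$. So for small $m$ we have $r_m<r_0$, and every function $q_a-\frac12r_m^2$ is convex on $B(a,r_0)$. It follows that
$$
X(a):=\{y:d(y,a)\le r_m(y)\}
$$
is compact and convex.

Let $a$ have law $\mu$. Then $\PP(y\in X(a))=m$, and $\PP(y\in\partial X(a))=0$ because geodesic spheres have measure zero. Furthermore $a_1,\dots,a_k$ lie in a ball of measure $m$ if and only if the $X(a_i)$ have a common point. Theorem \ref{thm:convex} now gives the first assertion, with $Q(k)=\sum_j\binom kjb_jm^{-j}$. Formula \eqref{eq:exact} expresses the vanishing of the $(n+1)$st difference of $Q$ at $0$.
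\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item By \eqref{eq:nerve} and \eqref{eq:poly}, for every sample size $N$
$$
\E\chi(X_1\cup\dots\cup X_N)=\chi(M)-\sum_{j=0}^n(-1)^j\binom Njb_j(1-m)^{N-j}.
$$
\item Suppose that $\phi(A):=\E\chi(A\cap X)$ is a principal kinematic valuation in the sense of \cite{fu}. Then the left hand side of \eqref{eq:poly} is $\phi^k(M)$. Since $\phi-m\chi$ vanishes on points, Alesker's filtration \cite{aleskerIV} gives $(\phi-m\chi)^{n+1}=0$, which yields \eqref{eq:poly} again. The proof above requires no smoothness of $X$.
\end{enumerate}

\section{The mean index density}

\subsection{Euler's formula}
The cancellation in the next proof is that of Bauer and Edelsbrunner \cite{be}.

\begin{lemma}\label{lem:euler}
There is $c>0$ such that $\E\mathcal K(\eta)(M)=\chi(M)+O(e^{-c\lambda})$.
\end{lemma}
\begin{proof}
By \eqref{eq:nerve}, the Euler characteristic of $\bigcup_{a\in\eta}B(a,r_0)$ is $\sum(-1)^{|\sigma'|-1}$, summed over the nonempty $\sigma'\subset\eta$ that lie in a ball of radius $r_0$. Almost surely the circumscribed sphere of a centred simplex $\sigma\subset\eta$ contains no further point of $\eta$. By Lemma \ref{lem:miniball}, each $\sigma'$ is then uniquely the union of a centred simplex $\sigma$ and a subset of the points of $\eta$ inside this sphere, and every such union occurs. The terms belonging to a given $\sigma$ cancel unless $\sigma$ is critical. Thus $\mathcal K(\eta)(M)=\chi(M)$ whenever the balls $B(a,r_0)$ cover $M$.

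They do so if $\eta$ meets each member of a fixed finite cover of $M$ by balls of radius $r_0/2$, and this fails with exponentially small probability. Since $|\mathcal K(\eta)(M)|\le(1+|\eta|)^{n+1}$, the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The space of centred simplices}
Let $1\le k\le n$. For an affinely independent tuple $v=(v_0,\dots,v_k)$ in $\R^n$, let $z(v)$ be its circumcentre within its affine hull. The tuples for which $z(v)$ lies in the relative interior of their convex hull form an open set $\mathcal O_k$. Put
$$
\mathcal C_k:=\{v\in\mathcal O_k:z(v)=0\}.
$$
Translation identifies $\mathcal O_k$ with $\mathcal C_k\times\R^n$, and Lebesgue measure becomes $d\Lambda_k\,dz$ for a measure $\Lambda_k$ on $\mathcal C_k$. This measure is $O(n)$-invariant, homogeneous of degree $kn$, and finite on $\{|v_0|\le1\}$. Writing $v=ru$ with $|u_i|=1$, we therefore have
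\begin{equation}\label{eq:gamma}
d\Lambda_k=(k+1)!\,\gamma_k\;d\bigl((\omega_nr^n)^k\bigr)\,d\PP_k(u)
\end{equation}
for a constant $\gamma_k>0$ and an $O(n)$-invariant probability measure $\PP_k$. By invariance these objects are defined on each tangent space of $M$.

For $v\in\mathcal C_k$, denote by $t_0,\dots,t_k$ the barycentric coordinates of $0$, and by $L$ the $k$-dimensional span of the $v_i$. For $w\in T_yM$ with $|w|\le r_0$, let $\theta(w)$ be the Jacobian of $\exp_y$ at $w$, and let $H(w)$ be the Hessian at $y$ of $q_{\exp_yw}$. The latter is a positive symmetric operator with $H(w)w=w$. If $T$ is a symmetric operator we write $T|_{L^\perp}$ for its compression to $L^\perp$.

The following is a formula of Blaschke--Petkantschin type. Asymptotic formulas of this kind on Riemannian manifolds appear in \cite{bo,cce}; we need an exact one.

\begin{lemma}\label{lem:bp}
On the set of ordered centred $k$-simplices, parametrized by $a_i=\exp_yv_i$ with $v\in\mathcal C_k$,
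$$
da_0\cdots da_k=\prod_{i=0}^k\theta(v_i)\cdot\det\Bigl(\sum_it_iH(v_i)\big|_{L^\perp}\Bigr)\,dy\,d\Lambda_k(v).
$$
\end{lemma}
\begin{proof}
The parametrization is injective by Lemma \ref{lem:miniball}. Put $\zeta(y,a):=z(\exp_y^{-1}a_0,\dots,\exp_y^{-1}a_k)\in T_yM$, defined where the tuple lies in $\mathcal O_k$. Then $\zeta=0$ exactly when $a$ is centred at $y$.

We compute the covariant derivative $\dot\zeta$ at such a zero, when $y$ moves with velocity $w$ and $a$ is fixed. Since $v_i=-\grad q_{a_i}$ we have $\dot v_i=-H(v_i)w$. Differentiating $\zeta=\sum t_iv_i$ gives
$$
\dot\zeta\equiv-\sum t_iH(v_i)w\mod L .
$$
Differentiating the condition that $|v_i-\zeta|^2$ be independent of $i$ shows that the same is true of
$$
\langle v_i,\dot v_i-\dot\zeta\rangle=-\langle v_i,w+\dot\zeta\rangle .
$$
As $\sum t_iv_i=0$, this common value is zero. So $-\dot\zeta$ and $w$ have the same component in $L$. The map $w\mapsto-\dot\zeta$ is thus block triangular with respect to $L\oplus L^\perp$, with determinant $\delta:=\det(\sum t_iH(v_i)|_{L^\perp})>0$.

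Now consider the measure $dy\,da/d\zeta$ induced on the submanifold $\{\zeta=0\}$. Using $a$ as a coordinate, it equals $\delta^{-1}da$. On the other hand $dy\,da=\prod\theta(v_i)\,dy\,d\Lambda_k\,d\zeta$, so it also equals $\prod\theta(v_i)\,dy\,d\Lambda_k$.
\end{proof}

\subsection{The expansion}
Write $\vol B(y,r)=\omega_nr^nU(y,r)$, and put
$$
J_k(y,r):=\int\prod_{i=0}^k\theta(ru_i)\cdot\det\Bigl(\sum_it_iH(ru_i)\big|_{L^\perp}\Bigr)\,d\PP_k(u).
$$
A given ball of radius $r$ about $y$ is empty of points of $\eta$ with probability $e^{-\lambda\vol B(y,r)}$. So the Mecke formula (\cite{sw}, Section 3.2), Lemma \ref{lem:bp}, and the substitution $r=hs$ in \eqref{eq:gamma} show that $\E\mathcal K(\eta)$ has the density
\begin{equation}\label{eq:rho}
\rho_\lambda(y)=\frac{h^{-n}}{\omega_n}\left(1+\sum_{k=1}^n(-1)^k\gamma_k\int_0^{r_0/h}e^{-s^nU(y,hs)}J_k(y,hs)\,d(s^{kn})\right).
\end{equation}

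\begin{proposition}\label{prop:expansion}
The expansion \eqref{eq:expansion} holds with local invariants $P_j$ of weight $2j$. Moreover $\int_MP_j=0$ if $2j\ne n$, and $\chi(M)$ equals $\int_MP_{n/2}$ if $n$ is even and $0$ if $n$ is odd.
\end{proposition}
\begin{proof}
The functions $\theta$ and $H$ are smooth near the zero section of $TM$. By the Jacobi equation, their Taylor terms of degree $i$ are universal polynomials of weight $i$ in the curvature and its covariant derivatives. The $t_i$ and the projection onto $L^\perp$ are bounded and do not depend on $r$, so we may differentiate $J_k$ under the integral sign. Since $\PP_k$ is $O(n)$-invariant, $J_k$ is a smooth even function of $r\in[-r_0,r_0]$ whose Taylor coefficient of order $2j$ is a local invariant of weight $2j$. The same holds for $U$, and $U(y,0)=1$.

Since $U\ge\frac12$, each $h$-derivative of $e^{-s^nU(y,hs)}J_k(y,hs)$ is bounded by a polynomial in $s$ times $e^{-s^n/2}$, uniformly for $y\in M$ and $|h|s\le r_0$. We may therefore insert the Taylor expansion in $h$ into \eqref{eq:rho}, and extend the resulting integrals to $(0,\infty)$ with an exponentially small error. This gives \eqref{eq:expansion}. Integrating it over $M$ and comparing with Lemma \ref{lem:euler} gives the remaining assertions.
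\end{proof}

\section{The Euclidean constants}

By \eqref{eq:rho}, the intensity of critical $k$-simplices in $\R^n$ is $\lambda\,k!\,\gamma_k$. These numbers were found for $n\le4$ in \cite{enr}. We need them in all dimensions, but only through a generating function.

By Steiner's formula and \eqref{eq:tau}, the valuation $\nu$ of Section \ref{sect:alesker} is
$$
\nu=\sum_{j=0}^n\omega_{n-j}V_j=\omega_nF(\tau),\qquad
F(\tau):=\sum_{j=0}^nF_j\tau^j,\quad F_j:=\frac{(2\pi)^j\omega_{n-j}}{j!\,\omega_j\,\omega_n}.
$$
The relation $j\omega_j=2\pi\omega_{j-2}$ yields
\begin{equation}\label{eq:recursion}
F_0=1,\qquad F_1=\frac{\pi\omega_{n-1}}{\omega_n},\qquad(j-1)F_j=(n-j+2)F_{j-2}\quad(2\le j\le n).
\end{equation}
Write $[\tau^j]$ for the coefficient of $\tau^j$. For $1\le j\le n$ define polynomials in $b$ by
\begin{equation}\label{eq:G}
G_j(b):=[\tau^j]\,\frac{F^b-1}{b}=\sum_{i=1}^jg_i\,[\tau^j](F-1)^i,\qquad
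g_i:=\frac1{i!}\prod_{l=1}^{i-1}(b-l).
\end{equation}

\begin{proposition}\label{prop:flat}
For $\eps>0$,
$$
\Phi(\eps):=\sum_{k=1}^n(-1)^k\,k\,\gamma_k\,\Gamma(k+\eps)=-\frac{\Gamma(1+\eps)}{F_n}\,G_n(1-\eps).
$$
\end{proposition}
\begin{proof}
For an integer $l\ge2$, let $W_l$ be the measure of the set of $(a_2,\dots,a_l)$ such that $0,a_2,\dots,a_l$ lie in a unit ball. We compute it in two ways.

If $A=B(0,R)$ then by \eqref{eq:powers} the number $\nu^l(A)$ lies between $W_l\,\omega_n(R-1)^n$ and $W_l\,\omega_n(R+1)^n$. Thus $W_l$ is the coefficient of $V_n$ in $\nu^l=\omega_n^lF^l$. Since $V_n=\omega_nF_n\tau^n$,
$$
W_l=\omega_n^{l-1}\,l\,G_n(l)/F_n .
$$

On the other hand, for almost every $l$-tuple the boundary of the smallest enclosing ball contains exactly $k+1$ of the points, for some $1\le k\le\min(n,l-1)$. These form a centred simplex, and the other points are arbitrary in the interior. By \eqref{eq:gamma},
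\begin{align*}
W_l&=\sum_k\binom l{k+1}(k+1)!\,\gamma_k\int_0^{\omega_n}x^{l-k-1}\,d(x^k)\\
&=\omega_n^{l-1}\,l\sum_{k=1}^nk\,\gamma_k\prod_{i=2}^k(l-i).
\end{align*}
Hence $G_n(b)=F_n\sum_kk\gamma_k\prod_{i=2}^k(b-i)$ for all integers $b\ge2$, and so for all $b$. At $b=1-\eps$ the product equals $(-1)^{k-1}\Gamma(k+\eps)/\Gamma(1+\eps)$.
\end{proof}

\begin{lemma}\label{lem:shift}
If $n\ge3$ and $b=1-4/n$ then
$$
4G_n(b-1)=(n^2-n+4)\,G_n(b)+2n\,G_{n-2}(b).
$$
\end{lemma}
\begin{proof}
By \eqref{eq:recursion}, we have $\tau(1+\tau^2)F'\equiv(1+n\tau^2)F-1$ modulo $\tau^{n+1}$. Multiplying by $F^{b-1}$ and taking the coefficient of $\tau^n$ gives, for all $b$,
$$
nG_n(b)+(n-2)G_{n-2}(b)=b\,G_n(b)+nb\,G_{n-2}(b)-(b-1)G_n(b-1).
$$
Substitute $b=1-4/n$.
\end{proof}

\section{The coefficient of $\Delta S$}

In this section $n\ge3$ unless stated otherwise. We fix
$$
\eps:=\frac4n,\qquad b:=1-\eps,\qquad D_n:=n(n-1)\,G_n(b)+2(n-2)\,G_{n-2}(b),
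$$
and define
\begin{equation}\label{eq:an}
a_n:=\frac{\Gamma(1+4/n)}{24\,n(n-1)(n+2)\,\omega_nF_n}\;D_n .
\end{equation}

\subsection{Reduction to the Euclidean constants}

\begin{proposition}\label{prop:linear}
If $R$ and $\nabla R$ vanish at $y$ then $P_2(y)=a_n\Delta S(y)$.
\end{proposition}
\begin{proof}
For a unit vector $u\in T_yM$, let $Z(u)$ be the symmetric operator $w\mapsto(\nabla^2_{u,u}R)(w,u)u$. Then $Z(u)u=0$ and $\tr Z(u)=(\nabla^2_{u,u}\Ric)(u,u)$. By the contracted Bianchi identity, the mean of this trace over the unit sphere is
$$
\bar z:=\frac{\Delta S+2\nabla^i\nabla^j\Ric_{ij}}{n(n+2)}=\frac{2\Delta S(y)}{n(n+2)} .
$$

Along the geodesic $s\mapsto\exp_y(sru)$, $0\le s\le1$, the Jacobi operator in a parallel frame is $K(s)=\frac12s^2r^4Z(u)+O(r^5)$. To first order in $K$, the Jacobi equation and the index form give
$$
\theta(ru)=1-\int_0^1s(1-s)\tr K(s)\,ds,\qquad H(ru)=I-\int_0^1(1-s)^2K(s)\,ds .
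$$
Therefore
$$
\theta(ru)=1-\frac{r^4}{40}\tr Z(u)+O(r^5),\qquad H(ru)=I-\frac{r^4}{60}Z(u)+O(r^5).
$$

The measure $\PP_k$ is $O(n)$-invariant, and the $t_i$ are invariant functions. So $u_i$ is uniformly distributed and independent of $t_i$. Given $u_i$ and $t_i$, the space $L^\perp$ is a uniformly distributed $(n-k)$-plane in $u_i^\perp$. Since $\sum t_i=1$, the mean of $\sum t_i\tr(Z(u_i)|_{L^\perp})$ is thus $\frac{n-k}{n-1}\bar z$. It follows that
\begin{align*}
J_k(y,r)&=1-\left(\frac{k+1}{40}+\frac{n-k}{60(n-1)}\right)\bar z\,r^4+O(r^6),\\
U(y,r)&=1-\frac{1}{40(1+\eps)}\,\bar z\,r^4+O(r^6).
\end{align*}

Insert these into \eqref{eq:rho} and put $x=s^n$. The coefficient of $h^{4-n}$ satisfies
\begin{align*}
\omega_nP_2(y)&=\bar z\sum_k(-1)^kk\gamma_k\int_0^\infty\left(\frac{x}{40(1+\eps)}-\frac{k+1}{40}-\frac{n-k}{60(n-1)}\right)x^{k-1+\eps}e^{-x}\,dx\\
&=-\frac{\bar z}{24(n-1)(n+4)}\sum_k(-1)^kk\gamma_k\,\Gamma(k+\eps)\bigl(2(n-2)k+n(n+1)\bigr).
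\end{align*}
Now $k\Gamma(k+\eps)=\Gamma(k+1+\eps)-\eps\Gamma(k+\eps)$. By Proposition \ref{prop:flat} and Lemma \ref{lem:shift}, the last sum is
\begin{align*}
2(n-2)&\Phi(1+\eps)+\frac{(n+4)(n^2-3n+4)}{n}\,\Phi(\eps)\\
&=-\frac{(n+4)\Gamma(1+\eps)}{nF_n}\Bigl(2(n-2)G_n(b-1)+(n^2-3n+4)G_n(b)\Bigr)\\
&=-\frac{(n+4)\Gamma(1+\eps)}{2F_n}\,D_n .
\end{align*}
Substituting the value of $\bar z$ gives the result.
\end{proof}

If $n=4$ then $b=0$, so $G_j(b)=[\tau^j]\log F$, where
$$
F=1+\tfrac83\tau+4\tau^2+4\tau^3+\tfrac83\tau^4 .
$$
We find $G_2(0)=\frac49$ and $G_4(0)=-\frac{16}{81}$. Since $\omega_4F_4=\frac43\pi^2$,
\begin{equation}\label{eq:a4}
D_4=-\frac{16}{27},\qquad a_4=-\frac1{3888\pi^2}.
\end{equation}

\subsection{Nonvanishing}

\begin{proposition}\label{prop:nonzero}
$D_n\ne0$ for every $n\ge3$.
\end{proposition}
\begin{proof}
By \eqref{eq:G} we have $D_n=\sum_{i=1}^ng_iE_i$, where
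$$
E_i:=n(n-1)\,[\tau^n](F-1)^i+2(n-2)\,[\tau^{n-2}](F-1)^i .
$$
The $g_i$ are rational, and they are nonzero because $b<1$. Put $\kappa:=F_1$. Since $F_2=n$,
\begin{equation}\label{eq:top}
E_n=n(n-1)\kappa^n,\qquad E_{n-1}=n^2(n-1)^2\kappa^{n-2}.
\end{equation}
By \eqref{eq:recursion},
\begin{equation}\label{eq:Fj}
F_{2i}=\frac{n(n-2)\cdots(n-2i+2)}{1\cdot3\cdots(2i-1)},\qquad
F_{2i+1}=\kappa\,\frac{(n-1)(n-3)\cdots(n-2i+1)}{2\cdot4\cdots(2i)} .
\end{equation}
Thus $D_n$ is a polynomial in $\kappa$ of degree exactly $n$, with rational coefficients. If $n$ is odd then $\kappa$ is a nonzero rational multiple of $\pi$, so $D_n\ne0$. The case $n=4$ is \eqref{eq:a4}.

Suppose that $n\ge6$ is even, so that $\kappa=\frac{2\cdot4\cdots n}{1\cdot3\cdots(n-1)}$. Choose a prime $p\ge5$ with
$$
n/2<p<n,\qquad 2p^2\ne n^2-3n+4 .
$$
For $n=6,8,10$ we may take $p=5,7,7$ respectively. For $n\ge12$ there are at least two primes between $n/2$ and $n$ \cite{ramanujan}, and one of them will serve.

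Let $v$ denote the $p$-adic valuation. Among the numbers $1,\dots,n$, only $p$ is a multiple of $p$. Hence $v(n)=0$ and $v(\kappa)=-1$, and \eqref{eq:Fj} shows that $v(F_j)\ge-1$ for all $j$. In particular $v(E_i)\ge-i$. We claim that
$$
d_i:=v(g_iE_i)-v(g_nE_n)>0\qquad\text{for }1\le i<n ,
$$
which implies $D_n\ne0$.

For $1\le l\le n-1$ put
$$
e_l:=v(b-l)=v\bigl((l-1)n+4\bigr).
$$
Since $0<(l-1)n+4<n^2<4p^2<p^3$ we have $e_l\le2$. Also $e_l=0$ unless $l$ lies in one particular residue class modulo $p$. The integer $n^2-2n+4$ is divisible by $4$ and less than $4p^2$, so $e_{n-1}\le1$. The integer $n^2-3n+4$ is even, less than $4p^2$, and different from $2p^2$, so $e_{n-2}\le1$. Finally
$$
\frac{g_i}{g_n}=\frac{n!}{i!}\prod_{l=i}^{n-1}(b-l)^{-1}.
$$

For $i=n-1$, these facts and \eqref{eq:top} give $d_{n-1}\ge2-e_{n-1}\ge1$. For $i\le n-2$, the integer $n!/i!$ is divisible by $n(n-1)$, and so
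$$
d_i\ge(n-i)-\sum_{l=i}^{n-1}e_l .
$$
If $n-i\le p$ then the sum has at most one nonzero term. It is therefore at most $1$ when $n-i=2$, and at most $2$ when $3\le n-i\le p$. If $n-i>p\ge5$ then the sum has at most two nonzero terms, and is at most $4$. In each case $d_i\ge1$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:featured}]
Here $n\ge2$. Proposition \ref{prop:expansion} gives \eqref{eq:expansion}, and shows that $\int_MP_j$ is independent of the metric on every closed $n$-manifold. The constant $P_0$ has integral zero, so it vanishes. For $j\ge1$, Theorem \ref{thm:gilkey} gives $P_j=c\Pf+\dv Y_j$, with $c=0$ unless $2j=n$. In the latter case $c=1$, as we see by integrating over the round sphere. Together with Lemma \ref{lem:euler} and Proposition \ref{prop:expansion}, this proves \eqref{item:div}.

Since $Y_1$ has weight $1$ it vanishes, which proves \eqref{item:low}.

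Since $Y_2$ has weight $3$, we have $\dv Y_2=a\Delta S$ for a universal constant $a$. Let $n\ge3$, and choose a closed manifold whose metric is $e^{2|x|^4}\sum dx_i^2$ in some chart about a point $y$. Then $R$, $\nabla R$ and $\Pf$ vanish at $y$, while $\Delta S(y)\ne0$. Proposition \ref{prop:linear} therefore gives $a=a_n$. Conclusion \eqref{item:anomaly} now follows from Proposition \ref{prop:nonzero} and \eqref{eq:a4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
By Theorem \ref{thm:featured} we have, uniformly on $M$,
$$
\rho_\lambda=
\begin{cases}
\Pf+O(h^2),&n=2,\\
O(h),&n=3,\\
\Pf+a_4\Delta S+O(h^2),&n=4,\\
h^{4-n}\bigl(a_n\Delta S+O(h^2)\bigr),&n\ge5 .
\end{cases}
$$
As $M$ is closed and connected, $\Delta S$ vanishes identically only if $S$ is constant.
\end{proof}

\noindent{\bf Remark.} The same display shows that in dimensions $4$ and $5$ the density $\rho_\lambda$ converges to $\Pf$ if and only if the scalar curvature is constant. If $M$ is locally homogeneous, of any dimension, then $\rho_\lambda$ is a constant function, and Lemma \ref{lem:euler} gives $\rho_\lambda=\Pf+O(e^{-c\lambda})$.

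\end{document}
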